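\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\vn}{\nabla^{\mathrm v}}
\newcommand{\hn}{\nabla^{\mathrm h}}
\newcommand{\ext}{\mathrm{ext}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{Decay thresholds for tensor tomography on Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how much decay is needed for solenoidal injectivity of the geodesic X-ray transform on a Cartan-Hadamard manifold. For $C^1$ tensor fields of any order, every exponential rate above half the volume entropy suffices, and this threshold drops by $a$ if the curvature is at most $-a^2$ near infinity. We reach the optimal polynomial rate when the curvature decays faster than quadratically, and also for smooth tensor fields in negative curvature and bounded geometry. In the opposite direction, we show that no rate of decay of the function alone gives injectivity on all Cartan-Hadamard surfaces.
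\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The geodesic X-ray transform records the integrals of a function or a tensor field over all maximal geodesics. In $\R^n$ it models computerized tomography. Its curved and tensorial versions appear in seismic imaging, in inverse scattering and as linearizations of rigidity problems.

On a noncompact manifold, uniqueness depends on the behaviour at infinity. There are nonzero functions in the plane that are integrable on every line and have vanishing line integrals \cite{Zal82}, \cite{Arm94}. On the other hand, the transform is injective on continuous functions that are $O(|x|^{-\eta})$ with $\eta>1$ in $\R^n$, or $O(e^{-d(x,o)})$ in $\mathbb H^n$; see \cite{Hel99} and \cite[Theorems A and B]{LRS18}.

Lehtonen \cite{Leh16} and Lehtonen, Railo and Salo \cite{LRS18} extended such results to Cartan-Hadamard manifolds, that is, complete simply connected manifolds with sectional curvature $K\le0$. Later work has concentrated on manifolds with a prescribed structure at infinity. See \cite{GGSU19}, \cite{EMZ25} for the asymptotically hyperbolic case and \cite{GLT22}, \cite{VZ24} for the asymptotically conic case. To our knowledge the decay rates of \cite{LRS18} have remained the best ones for general Cartan-Hadamard manifolds.

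\subsection{Results}

Let $(M,g)$ be a Cartan-Hadamard manifold of dimension $n\ge2$. Fix $o\in M$ and write $r(x)=d(x,o)$.

\begin{definition}
A continuous tensor field $f$ belongs to $E_\eta(M)$ if $|f|\le Ce^{-\eta r}$, and to $P_\eta(M)$ if $|f|\le C(1+r)^{-\eta}$. A $C^1$ field belongs to $E^1_\eta(M)$ if $f,\nabla f\in E_\eta(M)$, and to $P^1_\eta(M)$ if $f\in P_\eta(M)$ and $\nabla f\in P_{\eta+1}(M)$. The volume entropy of $M$ is
\[
\ent(M)=\limsup_{R\to\infty}R^{-1}\log\operatorname{Vol}\{r\le R\}.
\]
\end{definition}

For a symmetric $m$-tensor field $f\in P_\eta(M)$ with $\eta>1$ and a unit speed geodesic $\gamma$, put
\[
I_mf(\gamma)=\int_{-\infty}^\infty f(\dot\gamma(t),\dots,\dot\gamma(t))\,dt.
\]
Solenoidal injectivity means that $I_mf=0$ implies $f=\sigma\nabla h$, where $h$ is a symmetric $(m-1)$-tensor field and $\sigma$ is symmetrization. For $m=0$ this conclusion always stands for $f=0$. Let $\mathcal K(x)$ be the supremum of $|K|$ over the two-planes at $x$.

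\begin{theoremA}[{\cite[Theorems 1.1 and 1.2]{LRS18}}]
The transform $I_m$ is solenoidal injective on $E^1_\eta(M)$ if $-K_0\le K\le0$ and $\eta>\frac{n+1}2\sqrt{K_0}$. It is solenoidal injective on $P^1_\eta(M)$ if $\mathcal K\in P_\kappa(M)$ with $\kappa>2$ and $\eta>\frac{n+2}2$.
\end{theoremA}

Our first theorem lowers the exponential threshold and needs no lower curvature bound.

\begin{theorem}\label{thm1}
Let $(M,g)$ be a Cartan-Hadamard manifold with $K\le-a^2$ outside a compact set, where $a\ge0$. Let $f\in E^1_\eta(M)$ be a symmetric $m$-tensor field with
\[
\eta>\max\{0,\tfrac12\ent(M)-a\}.
\]
If $I_mf=0$, then $f=\sigma\nabla h$ with $h\in E_{\eta-\eps}(M)$ for all $\eps>0$.
\end{theorem}

If $K\ge-K_0$, then $\ent(M)\le(n-1)\sqrt{K_0}$. So $\frac{n+1}2\sqrt{K_0}$ in Theorem A can be replaced by $\frac{n-1}2\sqrt{K_0}-a$. The next two theorems cover the whole range $\eta>1$. This is optimal, since $I_m$ is not defined on $P_1(M)$.

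\begin{theorem}\label{thm2}
Let $(M,g)$ be a Cartan-Hadamard manifold with $\mathcal K\in P_\kappa(M)$ for some $\kappa>2$. If $f\in P^1_\eta(M)$ is a symmetric $m$-tensor field, $\eta>1$ and $I_mf=0$, then $f=\sigma\nabla h$ with $h\in P_{\eta-1}(M)$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $(M,g)$ be a Cartan-Hadamard manifold with $K\le-a^2<0$ outside a compact set. Assume that the curvature tensor and each of its covariant derivatives are bounded. Let $f\in P_\eta(M)$, $\eta>1$, be a smooth symmetric $m$-tensor field each of whose covariant derivatives is bounded. If $I_mf=0$, then $f=\sigma\nabla h$ with $h\in P_{\eta-1}(M)$.
\end{theorem}

One might hope that the Euclidean theorem holds verbatim on every Cartan-Hadamard manifold, so that $f\in P_\eta(M)$ with $\eta>1$ is all that is needed. This is false, and faster decay does not repair it.

\begin{theorem}\label{thm4}
Let $\delta\colon[0,\infty)\to(0,\infty)$ be nonincreasing and integrable. There are a Cartan-Hadamard surface $(M,g)$, a point $o\in M$ and a nonzero $f\in C^\infty(M)$ such that $|f|\le\delta(r)$ and $I_0f=0$.
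\end{theorem}

The construction gives no lower bound for $K$ and no bound for $\nabla f$. We do not know whether the threshold in Theorem \ref{thm1} can be replaced by $0$ in general, even when the curvature is bounded.

As in \cite{LRS18}, the injectivity proofs rest on the contraction property of the Beurling transform \cite{GK80}, \cite{PSU15}. We use it in a form that requires regularity only in the direction variable. This regularity is obtained from thin geodesic triangles, which avoids the growth of Jacobi fields. Triangles play a related role in Otal's work \cite{Ota90}. The bootstrap for Theorem \ref{thm3} adapts ideas from Liv\v sic regularity theory \cite{LMM86}, \cite{Jou88}. Spatial weights are absorbed by summing over Fourier degrees with polynomial weights, the method of the Carleman estimate of Paternain and Salo \cite{PS23}. The example in Theorem \ref{thm4} is built on successive annuli with growing angular frequencies, a pattern also found in Boman's example for weighted Radon transforms \cite{Bom93}.

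Section \ref{sec:ex} gives examples and Section \ref{sec:geo} collects geometric facts. Section \ref{sec:reg} contains the regularity estimates. Theorems \ref{thm1}--\ref{thm3} are proved in Section \ref{sec:proofs}. Theorem \ref{thm4} is proved in Section \ref{sec:counter}, which can be read independently.

\section{Examples}\label{sec:ex}

Theorem \ref{thm1} allows every $\eta>0$ on surfaces with $-4a^2\le K\le-a^2$, and whenever $\ent(M)=0$. On $\mathbb H^2\times\R^k$ it requires $\eta>\frac12$, while Theorem A requires $\eta>\frac{k+3}2$.

Theorem \ref{thm3} applies to the universal cover of any closed negatively curved manifold. It also applies to asymptotically hyperbolic Cartan-Hadamard manifolds. For those, \cite[Theorem 1]{GGSU19} treats tensor fields that are $O(e^{-r})$ and have an expansion at infinity; that theorem also covers manifolds with trapped geodesics, which we do not consider.

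If $n\ge3$, the hypothesis of Theorem \ref{thm2} forces $M$ to be isometric to $\R^n$ by \cite{GW82}; see \cite[Section 2]{LRS18}. So the main content of that theorem concerns surfaces.

\section{Geometric facts}\label{sec:geo}

In Sections \ref{sec:geo}--\ref{sec:proofs} we fix $a\ge0$ and a ball $B$ centred at $o$ with $K\le-a^2$ outside $B$. We assume that $f$ is a $C^1$ symmetric $m$-tensor field with $I_mf=0$, and that $f$ lies in $E_\eta(M)$ with $\eta>0$ or in $P_\eta(M)$ with $\eta>1$.

\subsection{The transport equation}

We regard $f$ as a function on the unit sphere bundle $SM$. Let $\phi_t$ be the geodesic flow, $X$ its generator, and $\gamma_{x,v}$ the geodesic with initial data $(x,v)$. The function $u=\int_0^\infty f\circ\phi_t\,dt$ is continuous and satisfies $Xu=-f$ and $u(x,-v)=(-1)^{m-1}u(x,v)$. By \cite[Lemma 4.3]{LRS18},
\begin{equation}\label{decay}
|u|\le C(1+r)e^{-\eta r}\ \text{ if }f\in E_\eta(M),\qquad |u|\le C(1+r)^{1-\eta}\ \text{ if }f\in P_\eta(M).
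\end{equation}
If $\gamma\colon[0,\ell]\to M$ is the geodesic from $z$ to $y$, we write
\begin{equation}\label{U}
U(z,y)=\int_0^\ell f(\dot\gamma,\dots,\dot\gamma)\,dt=u(z,\dot\gamma(0))-u(y,\dot\gamma(\ell)).
\end{equation}

\begin{lemma}\label{jacobi}
Let $\ell\ge1$ and let $J$ be a normal Jacobi field along $\gamma$ with $J(\ell)=0$. Then $|J(t)|\le Ce^{-at}|J(0)|$ and $|D_tJ(\ell)|\le Ce^{-a\ell}|J(0)|$. Moreover
\[
|d_zU(z,y)|\le C\Big(|f(z)|+\int_0^\ell e^{-at}|\nabla f(\gamma(t))|\,dt\Big).
\]
\end{lemma}

\begin{proof}
The function $j=|J|$ is convex and nonincreasing. It satisfies $j''\ge a^2j$ outside an interval of length at most $\operatorname{diam}B$. On any interval $[t_0,t_1]$ where this inequality holds, comparison with $\cosh a(t_1-t)$ gives $j(t)\le2e^{-a(t-t_0)}j(t_0)$. This proves the first bound. The second follows since $|D_tJ(\ell)|\le j(\ell-1)$ by convexity.

The derivative of $U$ in the direction $\dot\gamma(0)$ is $-f(\dot\gamma,\dots,\dot\gamma)$. In the direction $J(0)$ it is
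\[
\int_0^\ell\big[(\nabla_Jf)(\dot\gamma,\dots,\dot\gamma)+mf(D_tJ,\dot\gamma,\dots,\dot\gamma)\big]\,dt.
\]
Integrating the last term by parts gives the third bound.
\end{proof}

\subsection{Spherical harmonics}

We write $\|\cdot\|$ for the norm of $L^2(SM)$, and $\|\cdot\|_\ext$ for the same norm taken over $M\setminus B$. Let $L^2(SM)=\bigoplus_lH_l$, $w=\sum_l w_l$, be the decomposition into spherical harmonics in $v$. Then $X=X_++X_-$, where $X_\pm$ shifts the degree by $\pm1$. We write $w\in L^2H^\tau_v$ if $\sum(1+l)^{2\tau}\|w_l\|^2<\infty$.

Let $\hn$ and $\vn$ be the horizontal and vertical gradients. For $w\in H_l\cap C_c^\infty(SM)$ with $l\ge2$, \cite[Proposition 3.4 and Lemma 4.4]{PSU15} give
\begin{gather*}
(2l+n-3)\|X_-w\|^2+\|\hn w\|^2-(R\vn w,\vn w)=(2l+n-1)\|X_+w\|^2,\\
\|\hn w\|^2\ge\tfrac{l+n-1}{l+1}\|X_+w\|^2+\tfrac{l-1}{l+n-3}\|X_-w\|^2.
\end{gather*}
We have $-(R\vn w,\vn w)\ge a^2l(l+n-2)\|w\|_\ext^2$. Combining these facts and dividing by $l(2l+n)/(l+1)$, we get
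\begin{equation}\label{pestov}
D_l\|X_-w\|^2+\tfrac12a^2l\,\|w\|_\ext^2\le\|X_+w\|^2,
\end{equation}
where
\[
0<D_l=\min\Big\{1,\frac{(2l+n-4)(l+n-2)(l+1)}{(l+n-3)\,l\,(2l+n)}\Big\}=1-O(l^{-2}).
\]

Fix a smooth function $\varrho$ on $M$ with $\varrho=0$ on $B$, $|\nabla\varrho|\le1$ and $\varrho-r$ bounded.

\section{Regularity estimates}\label{sec:reg}

Let $v_0,v_1\in S_xM$ make an angle $\theta$, and let $T\ge4$ satisfy $T\theta\le1$. Put
\[
y_-=\gamma_{x,v_0}(-T),\qquad y_+=\gamma_{x,v_1}(T).
\]
Let $\xi_\pm$ be the unit tangents at $y_\pm$ of the geodesic from $y_-$ to $y_+$.

\begin{lemma}\label{triangle}
The angles between $\xi_-$ and $\dot\gamma_{x,v_0}(-T)$, and between $\xi_+$ and $\dot\gamma_{x,v_1}(T)$, are at most $CT\theta e^{-aT}$. If $|f|+|\nabla f|\le CE$, where $E=e^{-\beta r}$ and $\beta\ge0$, then
\[
|u(x,v_1)-u(x,v_0)|\le CT\theta\int_0^Te^{-at}\big[E(\gamma_{x,v_0}(-t))+E(\gamma_{x,v_1}(t))\big]\,dt+2\sum_\pm\sup|u(y_\pm,\cdot)|.
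\]
\end{lemma}

\begin{proof}
Let $x'$ be the midpoint of $y_-$ and $y_+$. Euclidean comparison gives $d(y_-,y_+)\ge2T\cos(\theta/2)$ and $d(x,x')^2\le T^2-\frac14d(y_-,y_+)^2$. Thus $d(x,x')\le T\theta/2$. Move a point $z$ from $x$ to $x'$ along a geodesic. The bound for $D_tJ(\ell)$ in Lemma \ref{jacobi} then gives the claim about angles.

By \eqref{U}, the difference $u(x,v_1)-u(x,v_0)$ equals
\[
[U(y_-,x)-U(y_-,x')]+[U(x,y_+)-U(x',y_+)]
\]
up to four values of $u$ over $y_\pm$. By convexity of the distance, the geodesics from $z$ to $y_\pm$ stay within distance $1$ of those from $x$ to $y_\pm$. Since $E$ varies by a bounded factor on unit balls, the bound for $d_zU$ in Lemma \ref{jacobi} finishes the proof.
\end{proof}

\begin{lemma}\label{sobolev}
Let $f\in E^1_\eta(M)$, $0\le s\le a$ and $\eta+s>\frac12\ent(M)$. Then $e^{-s\varrho}u\in L^2H^\tau_v$ for all $\tau<1$.
\end{lemma}

\begin{proof}
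Put $\varphi=e^{-s\varrho}$ and $E=e^{-\eta r}$. For some $\eps\in(0,\eta)$ we have $e^{2\eps r}\varphi E\in L^2(M)$. By \eqref{decay}, $\varphi u\in L^2$, and its norm over $\{r\ge\rho\}$ is $O(e^{-\eps\rho})$.

Let $\Delta(\theta)$ be the $L^2$ norm of $\varphi(x)(u(x,v_1)-u(x,v_0))$ over all $x$ and all pairs $(v_0,v_1)$ making the angle $\theta$. On the set of pairs we use the rotation invariant probability measure. Both $(x,v_0)$ and $(x,v_1)$ are then distributed according to the Liouville measure.

For small $\theta$ take $\rho=\eps^{-1}\log(1/\theta)$. The region $r\ge\rho$ contributes $O(\theta)$ to $\Delta(\theta)$. For $r(x)\le\rho$ apply Lemma \ref{triangle} with $T=3\rho$. Then $r(y_\pm)\ge2\rho$, so $|u(y_\pm,\cdot)|\le C\rho e^{-2\eta\rho}\le C\theta E(x)$. Since $s\le a$, we have $\varphi(x)e^{-at}\le\varphi(y)$ whenever $d(x,y)=t$. Minkowski's inequality and the invariance of the Liouville measure now give
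\[
\Delta(\theta)\le C\theta+CT^2\theta\|\varphi E\|\le C\theta\log^2(1/\theta).
\]
Hence $\int_0^\pi\Delta(\theta)^2\theta^{-1-2\tau}d\theta<\infty$ for $0<\tau<1$. This is the difference characterization of $H^\tau(S^{n-1})$, integrated over $M$.
\end{proof}

\begin{lemma}\label{smooth}
Under the assumptions of Theorem \ref{thm3}, $\sup_x\|u(x,\cdot)\|_{H^\tau(S_xM)}<\infty$ for every $\tau$.
\end{lemma}

\begin{proof}
Identify each $S_xM$ isometrically with $S^{n-1}$ and fix a finite atlas. We say that $(\mathrm P_\tau)$ holds if there are $N$ and $C$ such that, in every fibre and on every coordinate cube of side $\eps$, the function $u$ is within $C\eps^\tau$ of a polynomial of degree at most $N$. In that case the differences of $u$ of order $N+1$ and step $\eps$ are $O(\eps^\tau)$. Increasing $N$ if necessary, we get a uniform bound in $H^{\tau'}$ for $\tau'<\tau$. So it suffices to prove $(\mathrm P_\tau)$ for arbitrarily large $\tau$.

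Use \eqref{decay} if $r(x)\ge\theta^{-1/2}$. Otherwise use Lemma \ref{triangle} with $\beta=0$ and $T=2\theta^{-1/2}$. This gives $|u(x,v_1)-u(x,v_0)|\le C\theta^{1/2}+C\theta^{(\eta-1)/2}$, so $(\mathrm P_\tau)$ holds for some $\tau>0$.

Assume $(\mathrm P_\tau)$. Let $v_0,v_1$ range over a cube $Q\subset S_xM$ of small side $\eps$. By \eqref{U}, the function
\[
\mathcal F(v_0,v_1)=u(y_+,\xi_+)+U(x,y_+)=u(y_-,\xi_-)-U(y_-,y_+)+U(x,y_+)
\]
satisfies $\mathcal F(v,v)=u(x,v)$. The derivatives of order $j$ of $\xi_\pm$, $U(x,y_+)$ and $U(y_-,y_+)$ with respect to $(v_0,v_1)$ are bounded by $C_je^{C_0jT}$, with $C_0\ge a$ independent of $j$ and $x$. This follows from the bounded geometry, Gronwall's inequality for the geodesic flow, and the inverse function theorem for the exponential maps, which are expanding.

Choose $T$ so that $e^{C_0T}=\eps^{-1/2}$. By Taylor's formula, all these maps agree with polynomials of fixed degree up to $O(\eps^k)$, for any prescribed $k$. By Lemma \ref{triangle}, for fixed $v_1$ the vector $\xi_+$ stays in a cube of side $\eps^{1+\gamma}$ in the fixed sphere $S_{y_+}M$, where $\gamma=a/(4C_0)$. On the double of that cube, $u$ is within $C\eps^{\tau(1+\gamma)}$ of a bounded polynomial, whose gradient is $O(\eps^{-1-\gamma})$. Composing polynomials, the first formula for $\mathcal F$ shows that $\mathcal F(\cdot,v_1)$ is within $C\eps^{\tau(1+\gamma)}$ of a polynomial of some fixed degree $N'$. The second formula gives the same for $\mathcal F(v_0,\cdot)$.

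Let $L_0$ and $L_1$ be Lagrange interpolation of degree $N'$ on $Q$ in $v_0$ and in $v_1$. By scaling, their norms on $L^\infty$ do not depend on $\eps$. Therefore
\[
\mathcal F-L_0L_1\mathcal F=(1-L_0)\mathcal F+L_0(1-L_1)\mathcal F=O(\eps^{\tau(1+\gamma)}).
\]
Restricting to the diagonal gives $(\mathrm P_{\tau(1+\gamma)})$. Since $\gamma$ does not depend on $\tau$, we can iterate.
\end{proof}

\section{Proof of the injectivity theorems}\label{sec:proofs}

We first prove a form of the Beurling contraction that needs no horizontal regularity.

\begin{lemma}\label{beurling}
Let $\sum_l\|w_l\|<\infty$ and $k\ge0$. Suppose that the distributions $(Xw)_l$ are in $L^2$ for $l>k$. Then
\begin{equation}\label{l1}
\|X_+w_k\|\le C_n\sum_{l>k}\|(Xw)_l\|.
\end{equation}
Moreover, \eqref{pestov} holds for every $w\in H_l$, $l\ge2$, with $X_+w\in L^2$.
\end{lemma}

\begin{proof}
Multiplying by cutoffs on $M$ whose gradients tend to zero uniformly, we reduce both claims to compactly supported $w$. If $w$ is smooth, \eqref{pestov} gives
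\[
\|X_+w_l\|\le\|(Xw)_{l+1}\|+D_{l+2}^{-1/2}\|X_+w_{l+2}\|.
\]
Since $\prod_l D_l>0$, for $N>k$ with $N-k$ even we obtain
\begin{equation}\label{finite}
\|X_+w_k\|\le C_n\Big(\sum_{k<l<N}\|(Xw)_l\|+\|X_+w_N\|\Big).
\end{equation}

For general $w$ we use a Friedrichs mollifier. Let $P_{xy}$ be parallel transport along the geodesic from $x$ to $y$. Let $\rho_\eps$ be a smooth radial approximate identity of $\R^n$ at scale $\eps$, and put
\[
J_\eps w(x,v)=\int_M\rho_\eps(d(x,y))\,w(y,P_{xy}v)\,dy.
\]
Then $J_\eps$ preserves degrees, $J_\eps w_l$ is smooth, and $J_\eps\to1$ strongly. Move $(x,v)$ by the geodesic flow and $y$ by the vector field $P_{xy}v$. The derivative of $d(x,y)$ under this motion is zero. The covariant derivative of $P_{xy}$ and the divergence of $y\mapsto P_{xy}v$ are $O(d(x,y))$. Integration by parts in $y$, and direct differentiation, therefore give
\[
\|[X,J_\eps]w_l\|\le C\eps(1+l)\|w_l\|,\qquad\|XJ_\eps w_l\|\le C(\eps^{-1}+\eps l)\|w_l\|,
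\]
where $C$ depends on the support of $w$. The first bound lets us pass to the limit in \eqref{pestov}.

Now apply \eqref{finite} to $J_\eps w$ with $\eps=1/N$. This yields
\[
\|X_+J_\eps w_k\|\le2C_n\sum_{l>k}\|(Xw)_l\|+\frac CN\sum_{l\le N}(1+l)\|w_l\|+CN\|w_N\|.
\]
As $\sum\|w_l\|<\infty$, the last two terms tend to zero along a subsequence. This proves \eqref{l1}.
\end{proof}

The next lemma is a noncompact version of the vanishing theorem for conformal Killing tensors in \cite{DS11}.

\begin{lemma}\label{ckt}
Let $w$ be continuous on $SM$ and a spherical harmonic of degree $d$ in each fibre. If $X_+w=0$ and $|w|\le C(1+r)^{-\eps}$ for some $\eps>0$, then $w=0$.
\end{lemma}

\begin{proof}
The case $d=0$ is clear. For $d\ge1$ we regard $w$ as a trace-free symmetric tensor field. It is smooth, because $X_+$ has injective symbol. On the bundle of orthonormal pairs $(e_1,e_2)$ put $\zeta=e_1+ie_2$ and $\Phi=w(\zeta,\dots,\zeta)$. Let $B_1,B_2$ be the horizontal lifts of $e_1,e_2$. The equation $X_+w=0$ says that the polynomial $(\nabla_vw)(v,\dots,v)$ is divisible by $|v|^2$. Since $\zeta$ is a null vector, $(B_1+iB_2)\Phi=0$.

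Suppose that $w\ne0$. As $w$ is trace-free, $\Phi\not\equiv0$. So $\Psi=\log|\Phi|+\frac\eps4\log(1+r^2)$ attains a maximum. At that point, rotating $e_1$ and then $e_2$ towards a vector $\nu\perp e_1,e_2$ shows that $w(\nu,\zeta,\dots,\zeta)=0$. Modulo complex combinations of such vectors, $R(e_1,e_2)\zeta=iK\zeta$, where $K=K(e_1,e_2)$. Hence at the maximum $[B_1,B_2]\Phi=-idK\Phi$, and
\[
(B_1^2+B_2^2)\log\Phi=-i[B_1,B_2]\log\Phi=-dK\ge0.
\]
Since $\nabla^2r^2\ge2g$, we also have $(B_1^2+B_2^2)\log(1+r^2)\ge4(1+r^2)^{-2}$. Thus $(B_1^2+B_2^2)\Psi>0$ at a maximum, which is impossible.
\end{proof}

\begin{lemma}\label{degree}
Suppose that $w=e^{-s\varrho}u\in L^2H^\tau_v$ with $\tau>\frac12$, and that either $s=0$ or $0<s^2<(2\tau-1)a^2$. Then $u_l=0$ for $l\ge m$.
\end{lemma}

\begin{proof}
The function $\nu=-sX\varrho$ has degree one, vanishes over $B$ and satisfies $|\nu|\le s$. For $l>m$ we have $(Xw)_l=(\nu w)_l$.

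Suppose that $s>0$. Put $\mu=2\tau-1$ and $p_l=\|X_+w_l\|^2$. By \eqref{l1} and the Cauchy-Schwarz inequality,
\[
p_l\le C\Big(\sum_{j\ge l}\|w_j\|\Big)^2=o(l^{-\mu}).
\]
Choose $\mu'$ with $s^2/a^2<\mu'<\mu$, and let $k$ be large. For $l\ge k+2$ the equation $X_-w_l=-X_+w_{l-2}+(\nu w)_{l-1}$ gives
\[
\|X_-w_l\|^2\ge\Big(1-\frac{2\mu'}l\Big)p_{l-2}-\frac l{2\mu'}\|(\nu w)_{l-1}\|^2.
\]
Since $k$ is large, $l^\mu D_l(1-2\mu'/l)\ge(l-2)^\mu$. So \eqref{pestov} implies
\[
\tfrac12a^2l^{2\tau}\|w_l\|_\ext^2\le l^\mu p_l-(l-2)^\mu p_{l-2}+\frac{l^{2\tau}}{2\mu'}\|(\nu w)_{l-1}\|^2.
\]
For $l=k,k+1$ it gives the same bound with only the first term on the right. Let $\tilde w=\sum_{l\ge k}l^\tau w_l$. Summing over $l\ge k$, the terms with $p_l$ telescope to zero, and we get
\[
a^2\mu'\|\tilde w\|_\ext^2\le\sum_{l\ge k+2}l^{2\tau}\|(\nu w)_{l-1}\|^2\le s^2(1+C/k)^2\|\tilde w\|_\ext^2.
\]
The last step holds because $l^\tau(\nu w)_{l-1}-(\nu\tilde w)_{l-1}$ has norm at most $Csk^{-1}\|\tilde w_{l-2}\|_\ext$. For large $k$ it follows that $\tilde w=0$ outside $B$.

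Thus in both cases there is $k$ such that $(Xw)_l=0$ for $l>k$. By \eqref{l1}, Lemma \ref{ckt} and \eqref{decay}, we have $w_l=0$ for $l\ge k$. So $u$ has finite degree. If its top degree were $d\ge m$, then $X_+u_d=-f_{d+1}=0$, contradicting Lemma \ref{ckt}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1}--\ref{thm3}]
It suffices to show that $u_l=0$ for $l\ge m$. Indeed, by parity we then have $u=-h(v,\dots,v)$ for a symmetric $(m-1)$-tensor field $h$ with $|h(x)|\le C\sup|u(x,\cdot)|$. The equation $Xu=-f$ reads $\sigma\nabla h=f$. Elliptic regularity gives $h\in C^1$, and \eqref{decay} gives the stated decay.

For Theorem \ref{thm1}, choose $s$ with $\eta+s>\frac12\ent(M)$, where $s=0$ if $a=0$ and $0\le s<a$ otherwise. Apply Lemmas \ref{sobolev} and \ref{degree} with $\tau$ close to $1$.

For Theorem \ref{thm3}, the entropy is finite, so we may fix $s>\frac12\ent(M)$. By Lemma \ref{smooth}, $e^{-s\varrho}u\in L^2H^\tau_v$ for every $\tau$. Apply Lemma \ref{degree} with $\tau$ large.

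For Theorem \ref{thm2}, first let $n=2$. By \cite[Lemmas 4.7 and 4.8]{LRS18}, $u$ is Lipschitz, $|\vn u|\le C(1+r)^{1-\eta}$, and balls of radius $R$ about $o$ have area $O(R^2)$. Let $\chi_R$ be a cutoff equal to $1$ for $r\le R$ and to $0$ for $r\ge2R$, with $|\nabla\chi_R|\le C/R$. For $k\ge m$, \eqref{l1} gives
\[
\|X_+(\chi_Ru_k)\|\le C\|(X\chi_R)u\|_{L^2H^1_v}\le CR^{1-\eta}\to0.
\]
So $X_+u_k=0$, and $u_k=0$ by Lemma \ref{ckt}. If $n\ge3$, then $M=\R^n$, and we apply the case $n=2$ in every affine plane. For $m=0$ this gives $u=0$. For $m\ge1$, the extension of $u(x,\cdot)$ that is homogeneous of degree $m-1$ is a polynomial of degree at most $m-1$ on each plane through the origin. The same then holds on each affine line, so the extension is a polynomial.
\end{proof}

\section{Proof of the nonuniqueness theorem}\label{sec:counter}

We start from a bump function in a flat disc and attach annuli one at a time. On each annulus we choose both the metric and $f$ so that a norm controlling all geodesic integrals shrinks by a fixed factor. In the middle of the annulus there is a ring of many almost conical points. The geodesics that matter are almost radial, and we first study the limit problem for them.

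\subsection{A model problem}

Let $T,A\ge1$ and $\tau_1=(A+1/T)^{-1}$. Let $F$ be smooth and $2\pi$-periodic, with mean zero and $F'\ge-A$. The \emph{ray} with data $(y,\alpha)$ is the broken line
\[
Y(\tau)=y-\tau(\alpha+F(y))\quad(\tau\le0),\qquad Y(\tau)=y-\tau\alpha\quad(0\le\tau\le\tau_1).
\]
A \emph{source} is a real smooth function $c(\tau,y)$ that is $2\pi$-periodic with mean zero in $y$, and vanishes for $\tau$ outside a compact subset of $(-\infty,0)\cup(0,\tau_1)$. Let $\Sch$ be the Schwartz space on $\R$. Given a real $G\in\Sch$ and $p\in\R$, we follow the rays ending at $Y(\tau_1)=p$ and define $G_p\in\Sch$ by
\[
G_p(y)=G(\alpha+F(y))+\int c(\tau,Y(\tau))\,d\tau,\qquad\alpha=(y-p)/\tau_1.
\]
Note that $G_{p+2\pi}(y+2\pi)=G_p(y)$.

\begin{lemma}\label{model}
There are constants $T,C$ and a continuous translation invariant seminorm $\N$ on real Schwartz functions, with $\|G\|_\infty\le C\N(G)$, such that the following holds. If $G^\theta$, $\theta\in S^1$, is a smooth family with $\N(G^\theta)<\lambda$, then there are $A$, $F$ and a smooth family of sources $c^\theta$, supported in a common compact set of $\tau$, such that $\N(G^\theta_p)\le0.85\lambda$ for all $\theta,p$, and
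\begin{equation}\label{cost}
|c^\theta|\le C\lambda(1+|\tau|)^{-2}\ \text{ for }\tau<0,\qquad|c^\theta|\le C\lambda(1-A\tau)^{-2}\ \text{ for }0<\tau<\tau_1.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the seminorm.} We write $q(y)=\int\hat q(\sigma)e^{i\sigma y}d\sigma$ and
\[
N_1(q)=\int(1+|\sigma|)^2|\hat q|\,d\sigma,\qquad N_\infty(q)=\sup\,(1+|\sigma|)^2|\hat q|.
\]
For $t>0$ let
\[
H(y)=(1-z)^{1/2}\exp\big(t-t(1-z)^{-1/2}\big),\qquad z=e^{iy}.
\]
This function is smooth, vanishes to infinite order on $2\pi\Z$, and has a Fourier series $1+\sum_{j\ge1}H_je^{ijy}$. The values $\rho e^{i\vartheta}$ of $(1-z)^{1/2}$ satisfy $\rho^2\le2\cos2\vartheta\le2\cos^2\vartheta$. So they lie in the closed disc with centre and radius $2^{-1/2}$. We can therefore fix $t$ so small that $|H-2^{-1/2}|<\frac34$.

Put $\chi=H1_{[0,2\pi]}\in C_c^\infty(\R)$. Choose $\hat\mu\ge0$ in $C_c^\infty(-\infty,0)$ with integral $2^{-1/2}$ and with support so close to $0$ that $\|\chi-\mu\|_\infty\le\frac34$. Fix $\eps\in(0,1]$ so that the norm $\|q\|_*=\|q\|_\infty+\eps N_1(q)$ satisfies $\|\chi-\mu\|_*\le\frac45$. Below, $C_1$ denotes constants that depend only on $H$ and $\mu$.

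For $s\in\R$ define
\[
\Gamma_sq(y)=\chi(y)q(s+y/T)-q(s)\mu(y).
\]
Since $N_1(\chi e^{i\xi y}-\chi)\le C_1(|\xi|+\xi^2)$, we have $N_1\big(\Gamma_sq-q(s)(\chi-\mu)\big)\le C_1N_1(q)/T$. We fix $T$ so large that
\begin{equation}\label{contract}
\|\Gamma_sq\|_*\le\tfrac45\|q\|_*.
\end{equation}
We also have $N_\infty(\Gamma_sq)\le C_1N_1(q)$. With a constant $B_0$ to be fixed in Step 4, put
\[
\N(G)=\inf\big\{\max(\|q\|_*,N_\infty(q)/B_0)\,;\ q\in\Sch,\ \hat q=\hat G\text{ on }(0,\infty)\big\}.
\]
As $G=2\re\int_0^\infty\hat q(\sigma)e^{i\sigma y}d\sigma$, we have $\|G\|_\infty\le2\N(G)/\eps$.

A partition of unity in $\theta$ gives a smooth family of representatives $q=q^\theta$ of $G^\theta$ with $\|q\|_*<\lambda$ and $N_\infty(q)<B_0\lambda$. This family is compact in $\Sch$. From now on we omit $\theta$. A quantity is called \emph{small} if it can be made less than any prescribed multiple of $\lambda$, uniformly in $\theta$ and $p$.

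\emph{Step 2: choice of $A$ and $F$.} For a sequence of functions $d=(d_j(\sigma))_{j\in\Z}$ let
\[
W[d](y)=\sum_j\int\hat q(\sigma)d_j(\sigma)e^{ijy+i\sigma(y-p)/\tau_1}\,d\sigma.
\]
The integrand has frequency $\omega=j+\sigma/\tau_1$ in $y$. Hence
\begin{equation}\label{W}
\begin{gathered}
N_1(W[d])\le\sum_j\int(1+|\omega|)^2|\hat qd_j|\,d\sigma,\\
N_\infty(W[d])\le\mathcal M[d]:=\sup_\omega\,(1+|\omega|)^2\,\tau_1\sum_j|\hat qd_j|(\tau_1(\omega-j)).
\end{gathered}
\end{equation}

Let $F_0$ be the periodic function equal to $A(\pi-y)$ on $(0,2\pi)$. The Fourier coefficients of $He^{i\sigma F_0}$ are $b^0_j(\sigma)=e^{i\pi A\sigma}\hat\chi(j+A\sigma)$, and
\[
W[b^0](y)=H(y)\,q\Big(\frac{y-p}{\tau_1}+F_0(y)\Big)=\sum_{l\in\Z}\chi(y-2\pi l)\,q\Big(s_l+\frac{y-2\pi l}T\Big),
\]
where $s_l=\pi A+(2\pi l-p)/\tau_1$. The points $s_l$ are at least $2\pi A$ apart. Choose $l$ minimizing $|s_l|$ and put $q_0(y)=\Gamma_{s_l}q(y-2\pi l)$. For large $A$ the sum of the other terms is small in $N_1$. Since $\hat\mu=0$ on $(0,\infty)$, the quantity
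\begin{equation}\label{close}
\int_0^\infty(1+\omega)^2\big|\widehat{W[b^0]}-\hat q_0\big|\,d\omega
\end{equation}
is small.

Next, $j+A\sigma=\omega-\sigma/T$ gives $(1+|\omega|)^2|b^0_j(\sigma)|\le C_1(1+|\sigma|)^2$. So $\mathcal M[b^0]$ is bounded by $C_1$ times a supremum of Riemann sums for $N_1(q)$ with mesh $\tau_1$. For large $A$ we obtain $\mathcal M[b^0]\le C_1\lambda/\eps$. We fix such an $A$, with $A\ge B_0$.

Let $F$ be the convolution of $F_0$ with an even nonnegative mollifier of width $\delta_0$. Then $F$ has mean zero and $F'\ge-A$, and $F=F_0$ outside the $\delta_0$-neighbourhood of $2\pi\Z$. Let $b_j(\sigma)$ be the Fourier coefficients of $He^{i\sigma F}$. The derivatives of $F$ grow polynomially in $1/\delta_0$ and $H$ is flat on $2\pi\Z$. Therefore
\begin{equation}\label{b}
|b_j(\sigma)-b^0_j(\sigma)|\le o(1)(1+|\sigma|)^4(1+|j|)^{-4}\qquad\text{as }\delta_0\to0.
\end{equation}
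By \eqref{W} we can fix $\delta_0$ so that $N_1(W[b-b^0])$ and $\mathcal M[b-b^0]$ are small.

\emph{Step 3: the source.} Let $\kappa\in C_c^\infty((-\infty,0)\cup(0,\tau_1))$ with $0\le\kappa\le1$, and put
\[
c(\tau,y)=2\kappa(\tau)\re\begin{cases}\sum_{j\ge1}j\,\hat q(-j\tau)H_je^{ijy},&\tau<0,\\[2pt] \sum_{j\ne0}j\,\hat q(-j\tau)b_j(-j\tau)e^{ijy},&0<\tau<\tau_1.\end{cases}
\]
The first bound in \eqref{cost} follows from $N_\infty(q)<B_0\lambda$. The second follows from \eqref{b}, with $\delta_0$ small enough, and from $\sum_j|j\hat\chi(j\xi)|\le C_1\xi^{-2}$ applied with $\xi=1-A\tau\in(0,1]$.

We integrate $c$ along a ray, substituting $\sigma=-j\tau$. The part $\tau<0$ together with $G(\alpha+F(y))$ gives
\[
2\re\int_0^\infty\hat q(\sigma)H^\sigma(y)e^{i\sigma(\alpha+F(y))}d\sigma,\qquad H^\sigma=1+\sum_{j\ge1}\kappa(-\sigma/j)H_je^{ijy}.
\]
Let $b^\kappa_j(\sigma)$ be the Fourier coefficients of $H^\sigma e^{i\sigma F}$. The condition $0<-\sigma/j<\tau_1$ is equivalent to $\sigma\omega<0$. Adding the part $\tau>0$, we find
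\[
G_p=2\re W[d],\qquad d_j=1_{\sigma>0}\,b^\kappa_j+\sgn(j)\,1_{\sigma\omega<0}\,\kappa(-\sigma/j)\,b_j.
\]

\emph{Step 4: the estimate.} Let $\kappa=1$ on larger and larger compact sets. Then $H^\sigma$ stays bounded in $C^4$, and $H^\sigma\to H$ in $C^4$ locally uniformly in $\sigma>0$. Thus $b^\kappa_j$ and $b_j$ are $O((1+|\sigma|)^4(1+|j|)^{-4})$ uniformly in $\kappa$. Checking the four sign combinations of $\sigma$ and $\omega$ shows that $d_j\to1_{\omega>0}b_j$ almost everywhere. By \eqref{W} and dominated convergence, $N_1(W[d-1_{\omega>0}b])$ becomes small. Together with Step 2, this shows that \eqref{close} is small with $G_p$ in place of $W[b^0]$.

To bound $\mathcal M[d]$, choose $\sigma_0\in(0,\tau_1)$ such that $\|e^{i\sigma F}\|_{C^2}\le2$ for $0<\sigma\le\sigma_0$. For $\sigma>\sigma_0$, replacing $b^\kappa$ by $b$ causes a small error, because $\hat q$ decays rapidly. For each $\omega$, at most one term of the sum in \eqref{W} has $0<\sigma\le\sigma_0$. For this term $|\omega-j|\le1$ and $|d_j|\le C_1(1+|j|)^{-2}$, so it contributes at most $C_1\tau_1B_0\lambda\le C_1\lambda$. Hence $N_\infty(G_p)\le2\mathcal M[d]\le C_1\lambda/\eps$. We also have $N_\infty(q_0)\le C_1\lambda/\eps$. Since $C_1$ and $\eps$ do not depend on $B_0$, we may take $B_0=2C_1/\eps$.

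Finally, let $\hat q_1=\psi\hat G_p+(1-\psi)\hat q_0$. Here $\psi$ is smooth, $0\le\psi\le1$, $\psi=1$ on $[0,\infty)$, and $\psi=0$ outside a sufficiently thin neighbourhood of $[0,\infty)$. Then $q_1$ represents $G_p$, we have $N_\infty(q_1)\le B_0\lambda/2$, and $N_1(q_1-q_0)$ is small. By \eqref{contract}, $\|q_1\|_*\le0.85\lambda$.
\end{proof}

\subsection{Attaching an annulus}

A \emph{stage} is a triple $(D,f,e)$ with the following properties. First, $D$ is a compact disc with a smooth metric of nonpositive curvature. Near $\partial D$ the metric is $dr^2+\phi(r)^2d\theta^2$, where $\theta\in\R/2\pi\Z$ and $\phi$ is affine with positive slope. In this subsection $r$ denotes such a radial coordinate. We label the strictly outward unit vectors at $\partial D$ by $\theta$ and $L=\phi^2\dot\theta$. Second, $f\in C_c^\infty(\operatorname{int}D)$ is real. Third, $e(\theta,L)$ is a real smooth compactly supported function on the set of these vectors, and
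\begin{equation}\label{split}
\int_\gamma f=e(z_+)+e(z_-)
\end{equation}
for each maximal geodesic $\gamma$ of $D$ with outward end vectors $z_\pm$. The stage has \emph{size less than $\lambda$} if, for some $\Lambda>0$, the functions $G^\theta(\alpha)=e(\theta,\Lambda\alpha)$ satisfy $\N(G^\theta)<\lambda$ for all $\theta$.

Suppose that we attach an annulus, keeping $K\le0$ and the boundary strictly convex. Then $D$ is convex in the larger disc. So \eqref{split} persists if we transport $e$ by the geodesic flow and extend it by zero.

Suppose in addition that the annulus is the part $r_1\le r\le r_2$ of a flat cone, and that we extend $f$ by a function supported in $r_1'<r<r_2$, where $r_1'>r_1$. Then \eqref{split} persists if we also add to $e$ the smooth compactly supported function
\begin{equation}\label{ef}
\vartheta(L)I^++\tfrac12(1-\vartheta(L))I.
\end{equation}
Here $I$ is the integral of the new part of $f$ over the whole geodesic of the cone, and $I^+$ is its integral over the outgoing half. The cutoff $\vartheta$ is even, equals $1$ for $|L|\le\phi(r_1)$ and vanishes for $|L|\ge\phi(r_1')$.

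\begin{lemma}\label{annulus}
Let $\ell>0$. A stage of size less than $\lambda$ extends to a stage of size less than $0.9\lambda$ by attaching an annulus of width between $\ell$ and $3\ell$ on which $|f|\le C\lambda/\ell$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
After rescaling the metric and $f$ we may assume that $\ell=1$. Take $A$, $F$ and $c^\theta$ from Lemma \ref{model}. For a large integer $k$ put
\[
\beta=(k\Lambda/2T)^{1/2},\qquad y=-k\theta,\qquad\alpha=L/\Lambda.
\]

\emph{The metric.} Extend $\phi$ convexly over an interval of length $1/\beta$ so that its slope becomes $\beta$. After a translation of $r$ we have $\phi=\beta r$ from some $r_0=O(1/\beta)$ on. Fix nonnegative $\zeta,\tilde\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$ and $\tilde\zeta=1$ on the support of $\zeta$. Put
\[
\zeta_k(r)=k^{1/4}\zeta(k^{1/4}(r-1)),\qquad\tilde\zeta_k(r)=\tilde\zeta(k^{1/4}(r-1)).
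\]
Continue up to $r=2$ by $\phi=\beta\varphi_k$, where $\varphi_k=r$ for $r\le1$ and $\varphi_k''=(2AT\zeta_k+\tilde\zeta_k)\varphi_k$. Then multiply the metric by $e^{2\Phi}$, where $\Phi=k^{-1}\Lambda\zeta_k(r)V(y)$ and $V$ is a periodic primitive of $F$. The curvature satisfies
\[
-e^{2\Phi}K=2T\zeta_k\Big(A+\frac{F'}{\varphi_k^2}\Big)+\tilde\zeta_k+\Phi_{rr}+\frac{\varphi_k'}{\varphi_k}\Phi_r.
\]
The first term is nonnegative, since $\varphi_k\ge1$ on the support of $\zeta_k$. The last two terms are $O(k^{-1/4})$ and are supported where $\tilde\zeta_k=1$. So $K\le0$ for large $k$. The region $r\ge r_0$ is flat outside the layer $1\le r\le1+k^{-1/4}$.

\emph{The function.} As $k\to\infty$, $\varphi_k$ tends to the function $\varphi$ equal to $r$ for $r\le1$ and to $1+(1+2AT)(r-1)$ for $r\ge1$. Let $\tau(r)=2T\int_1^r\varphi^{-2}$. This maps $(0,2]$ onto $(-\infty,\tau_1]$. For $r<1$ we have $\tau'=(2T-\tau)^2/2T$. For $1<r<2$ we have $\tau'=2T(1-A\tau)^2/r^2$. Define
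\[
f(r,\theta)=\tau'(r)\,c^\theta(\tau(r),-k\theta).
\]
Then $|f|\le C\lambda$ by \eqref{cost}. For large $k$, the new part of $f$ is supported inside two flat annuli $r_1\le r\le r_2$ and $r_3\le r\le2$, with $0<r_1<r_2<1<r_3$ independent of $k$. We define the new function $e'$ by transport and by \eqref{ef}, with cutoffs $\vartheta$ that are fixed functions of $L/\beta$. It remains to prove that
\begin{equation}\label{limit}
e'(\theta,\Lambda x/\tau_1)-G^\theta_p(p+x)\to0\ \text{ in }\Sch,\qquad p=-k\theta,
\end{equation}
as functions of $x$, uniformly in $\theta$, as $k\to\infty$. Indeed, $\N$ is continuous and translation invariant, so \eqref{limit} gives size less than $0.9\lambda$ with the new scale $\Lambda/\tau_1$.

\emph{Convergence on bounded sets.} For $r\ge r_0$ let $L$ be the momentum conjugate to $\theta$, and let $Q=(e^{2\Phi}-L^2/\phi^2)^{1/2}$. An outgoing geodesic with arclength $s$ satisfies
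\begin{equation}\label{ode}
\frac{dy}{dr}=-\frac{2T\alpha}{\varphi_k^2Q},\qquad\frac{d\alpha}{dr}=-\frac{e^{2\Phi}\zeta_kF(y)}Q,\qquad\frac{ds}{dr}=\frac{e^{2\Phi}}Q.
\end{equation}
Here $\Phi=O(k^{-3/4})$ and $L/\phi=O(k^{-1/2}\alpha)$ for $r\ge r_1$. So for bounded $\alpha$ the solutions converge uniformly to the rays of the model, with $\tau=\tau(r)$. Along them $\theta$ changes by $O(1/k)$. Between $\partial D$ and $r=r_1$ we have $\int\phi^{-2}dr=O(1/\beta)$. Hence on the support of $e$ the transport through this region is $(\theta,L)\mapsto(\theta+\omega_k(L),L)$, with $\omega_k\to0$ in $C^\infty$. This proves \eqref{limit} locally uniformly in $x$.

\emph{Uniform bounds.} It now suffices to show that all derivatives of $e'$ in $(y,\alpha)$ decay rapidly in $\alpha$, uniformly in $k$. The old function $e$, transported to $r=r_1$, has bounded derivatives and bounded support in $\alpha$.

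Consider a term \eqref{ef}. Along a geodesic of the flat cone, $dy/ds=-2T\alpha/\varphi_k^2$. So $y(s)=y-\alpha\Theta(s,L/\beta)$, where $\Theta$ has uniformly bounded derivatives and $\partial_s\Theta$ is bounded away from zero on the support of the integrand. The derivatives of $\theta(s)$ are bounded, since $\alpha=O(k^{1/2})$. The integrands of $I^+$ and $I$ are smooth and compactly supported in $s$ wherever these terms occur. Since $c^\theta$ has mean zero in $y$, repeated integration by parts in $s$ in each Fourier mode gives the required bounds.

Finally, consider the terms transported from $r\le r_2$ to $r=2$. On their supports, $L$ changes by $O(1)$ in the layer, and $Q$ stays bounded away from zero. So the derivatives of positive order in $(y,\alpha)$ of the right hand sides of \eqref{ode} are $O(1+\zeta_k)$. By Gronwall's inequality the transport maps have uniformly bounded derivatives, and they change $\alpha$ by $O(1)$. They therefore preserve the bounds. This proves \eqref{limit}.
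\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $D_0$ be the Euclidean unit disc with centre $o$. Take a nonzero real $f\in C_c^\infty(\operatorname{int}D_0)$, and let $e$ be half of its X-ray transform. This is a stage of size less than some $\lambda$. Apply Lemma \ref{annulus} repeatedly. At step $j$ use $\ell_j=1$ if $j$ belongs to an infinite set $\mathcal J$, and $\ell_j=0.95^j$ otherwise.

The union $M$ of the discs $D_j$ is diffeomorphic to $\R^2$ and has $K\le0$. It is complete because $\mathcal J$ is infinite. On the $j$th annulus,
\[
|f|\le C\lambda(0.9/0.95)^j,\qquad d(\cdot,o)\le C+3\,\#\{i\in\mathcal J\,;\,i\le j\}.
\]
If $\mathcal J$ is sparse enough, it follows that $|f|\le C\delta(d(\cdot,o))$ on $M$. In particular $f$ is integrable on every geodesic. By \eqref{split}, the integral of $f$ over the part of any geodesic in $D_j$ is at most $C\lambda\,0.9^j$ in absolute value. Letting $j\to\infty$ gives $I_0f=0$. Dividing $f$ by a constant completes the proof.
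\end{proof}

\end{document}
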